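\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\CA{{\mathcal A}}
\def\CH{{\mathcal H}}
\def\CL{{\mathcal L}}
\def\CR{{\mathcal R}}
\def\CS{{\mathcal S}}
\def\CV{{\mathcal V}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{\varepsilon}
\def\Alt{\operatorname{Alt}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Bernstein--Szeg\H{o} weights and Gaussian cubature]
{Bernstein--Szeg\H{o} weights, characteristic polynomials and Gaussian cubature rules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The smooth positive multiples of the Chebyshev weight of the second kind that admit Gaussian cubature rules of all large degrees are determined, on the deltoid and on its analogue in every dimension. They form four explicit families. On the deltoid, those that admit rules of all degrees depend on eight real parameters. As an application, the orthogonality measure and the exact range of parameters are found for the generalized characteristic polynomials of Xu's near Toeplitz matrices.
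\end{abstract}

\maketitle

\section{Introduction}

Few measures in several variables are known to admit Gaussian cubature rules of all degrees. In \cite{X}, Xu obtained such measures in the plane, though not in explicit form, from characteristic polynomials of rectangular matrices. We identify these measures, place them in larger families that exist in every dimension, and prove a converse.

Let $A$ be a complex matrix of size $n\times(n+d-1)$, and let $A(z)$, $z\in\CC^d$, be obtained by adding $z_l$ to all entries $(i,i+l-1)$. The maximal minors of $A(z)$ are the \emph{generalized characteristic polynomials} of $A$. They have $\binom{n+d-1}{d}$ common zeros in $\CC^d$, counted with multiplicity \cite[Proposition 2]{AS}. We call $z$ \emph{real} if $\bar z_l=z_{d+1-l}$ for all $l$, and we identify the set of real points with $\RR^d$.

Let $\Pi_n$ be the space of polynomials of total degree at most $n$ in $d$ variables. A cubature rule for a positive measure is \emph{Gaussian of degree} $2n-1$ if it is exact on $\Pi_{2n-1}$ and has $\dim\Pi_{n-1}=\binom{n+d-1}{d}$ nodes. We shall use the following theorem of Mysovskikh; see \cite[Chapter 3]{DX}.

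\begin{prop}\label{prop:My}
Let $\mu$ be a positive measure on $\RR^d$ whose support is compact and has nonempty interior. Its orthogonal polynomials of degree $n$ have at most $\dim\Pi_{n-1}$ common zeros. A Gaussian rule of degree $2n-1$ exists if and only if they have this many distinct real common zeros, and these zeros are then the nodes.
\end{prop}

Rules of all degrees exist for the symmetrized product weights of \cite{BSX}, and for the Chebyshev weight of the second kind on the deltoid \cite{LSX} and on its $d$-dimensional analogue $\Omega$ \cite{LX}. Van Diejen and Emsiz used Bernstein--Szeg\H{o} weights within the first family \cite{DE1}. They also found rules on $\Omega$ for the Hall--Littlewood weights, but with more nodes than a Gaussian rule \cite{DE2}. Xu considered, for $d=2$, the $n\times(n+1)$ matrices
\begin{equation}\label{eq:Aac}
A_n^{a,c}(z,\bar z)=\begin{bmatrix}
z&\bar z&\bar a\\ c&z&\bar z&\bar c\\ &\ddots&\ddots&\ddots&\ddots\\ &&c&z&\bar z&\bar c\\ &&&a&z&\bar z
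\end{bmatrix}.
\end{equation}
His main result \cite[Theorem 4.3, Corollary 4.4]{X} states that, if $ac\ne0$, $c(c-a)\in\RR$ and $|a-c|\le|c|/2$, then their characteristic polynomials are orthogonal with respect to a positive measure that admits Gaussian rules of all degrees. The measure was left undetermined for $a\ne c$.

We show that the exact range is $|a-c|<|c|$, with no reality condition, and we give the measure. It belongs to the family of weights
\begin{equation}\label{eq:prod}
\prod_{i<j}|t_i-t_j|^2\prod_{j=1}^{d+1}|\phi(t_j)|^{-2},\qquad |t_j|=1,\quad t_1\cdots t_{d+1}=1,
\end{equation}
transferred to $\Omega$ by the elementary symmetric functions, where $\phi$ is a polynomial without zeros in the closed unit disk. For every $d\ge2$, the weight \eqref{eq:prod} admits Gaussian rules of all degrees if and only if $\deg\phi\le d+2$. For $d\ge3$ we find three further families. Our main result, Theorem \ref{thm:main}, shows that these four families consist of exactly those smooth positive multiples of the Chebyshev weight that admit Gaussian rules of all large degrees. On the deltoid, such a multiple admits rules of all degrees if and only if it is of the form \eqref{eq:prod} with $\deg\phi\le4$.

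Section 2 fixes the notation for orthogonal polynomials on $\Omega$. The cubature rules are constructed in Section 3. Section 4 treats the matrices \eqref{eq:Aac} and their analogues in $d$ variables, and it also proves the reality conjecture of Alexandersson and Shapiro. The converse is established in Section 5.

\section{Orthogonal polynomials on the generalized deltoid}

Throughout the paper $d\ge2$, $k=d+1$ and $N=n+d$. Let
$$
T=\{t\in\CC^k: |t_j|=1,\ t_1\cdots t_k=1\},\qquad \Delta(t)=\prod_{i<j}(t_i-t_j).
$$
Integrals over tori are taken with respect to normalized Haar measure. Let $z_j(t)$, $1\le j\le d$, be the elementary symmetric functions of $t$. Since $\bar z_j=z_{k-j}$ on $T$, the set $\Omega=z(T)$ lies in $\RR^d$. For $d=2$ it is the deltoid. By a \emph{weight} we mean a strictly positive, symmetric $C^\infty$ function $W$ on $T$, and we do not distinguish between constant multiples. It defines a measure on $\Omega$ by
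$$
\int_\Omega f\,d\mu_W=\int_T f(z(t))\,|\Delta(t)|^2\,W(t)\,dt.
$$
The case $W=1$ is the Chebyshev measure of the second kind. We say that $W$ is \emph{Gaussian at level} $N$ if $\mu_W$ admits a Gaussian rule of degree $2n-1$.

The exponent $\alpha\in\ZZ^k$ of a monomial $t^\alpha$ on $T$ is defined modulo $(1,\dots,1)$, and its \emph{width} is $\max_{i,j}(\alpha_i-\alpha_j)$. Let $\CA_N$ be the space of alternating trigonometric polynomials whose monomials have width at most $N$. By the dual Jacobi--Trudi formula \cite[I.3]{Mac} and a count of dimensions, $f\mapsto\Delta f(z(t))$ is a bijection from $\Pi_n$ onto $\CA_N$. Put
$$
\la F,F'\ra=\frac1{kd}\int_TF\overline{F'}\,W,\qquad
\Alt F=\frac1{(d-1)!}\sum_{w\in S_k}\operatorname{sgn}(w)\,wF.
$$
Then $\la F,\Alt F'\ra=\int F\overline{F'}W$ for alternating $F$. The orthogonal polynomials of degree $n$ correspond to $\CV_N=\CA_N\ominus\CA_{N-1}$. We write $\pi$ for the orthogonal projection onto $\CV_N$.

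Let $x=(t_2,\dots,t_d)$ and $X=t_2\cdots t_d$. Let $\CS_N$ be the space of alternating polynomials in $x$ with all exponents between $1$ and $N-1$, equipped with the unweighted $L^2$ norm $\|\cdot\|$. For $F\in\CA_N$, write the sum of the terms of $F$ with $\alpha_1-\alpha_k=N$ as $t_1^N(\tau F)(x)$. Then $\tau$ maps $\CA_N$ onto $\CS_N$ with kernel $\CA_{N-1}$. Hence
$$
H(\tau F,\tau F')=\la\pi F,\pi F'\ra
$$
defines an inner product on $\CS_N$. The number $H(g,g)$ is the minimum of $\la F,F\ra$ subject to $\tau F=g$, and it equals $\|g\|^2$ when $W=1$. Therefore
\begin{equation}\label{eq:equiv}
(\min W)\|g\|^2\le H(g,g)\le(\max W)\|g\|^2.
\end{equation}

The following lemma is a form of the usual commutation condition for Gaussian rules.

\begin{lem}\label{lem:nec}
If $W$ is Gaussian at level $N$, then
\begin{equation}\label{eq:nec}
\la\pi(\ell F),\pi(\ell'F')\ra=\la\pi(\bar\ell'F),\pi(\bar\ell F')\ra,\qquad F,F'\in\CA_{N-1},\quad \ell,\ell'\in\Pi_1.
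\end{equation}
In particular, $H(Xf,Xg)=H(f,g)$ for $f,g\in\CS_{N-1}\subset\CS_N$.
\end{lem}

\begin{proof}
Write $F=\Delta f$ and $F'=\Delta f'$. The polynomial $\ell f$ agrees at the nodes with its projection on $\Pi_{n-1}$, and so does $\ell'f'$. The inner product of the two projections is computed exactly by the rule. Hence $kd$ times the left side of \eqref{eq:nec} is the error of the rule on $\ell\bar\ell'f\bar f'$, and the same holds for the right side. For the last assertion take $\ell=\ell'=z_1$. The terms of $z_1$ and $\bar z_1$ that increase $\alpha_1-\alpha_k$ are $t_1$ and $t_k^{-1}=t_1X$, respectively.
\end{proof}

\section{Bernstein--Szeg\H{o} weights and Gaussian cubature rules}

For $J\subset\{1,\dots,k\}$ put $t_J=\prod_{j\in J}t_j$.

\begin{defn}
A weight is called factorized if
$$
W=\prod_{J}\psi_J^{-1},\qquad \psi_J=\psi_{|J|}(t_J),
$$
where $J$ runs over the nonempty proper subsets of $\{1,\dots,k\}$. Here $\psi_1,\dots,\psi_d$ are holomorphic in the unit disk, smooth and without zeros on its closure, and satisfy $\psi_j(0)=1$ and $\psi_{k-j}(s)=\overline{\psi_j(\bar s)}$.
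\end{defn}

The factors of complementary sets are complex conjugate on $T$. We write $\phi=\psi_1=\sum\phi_is^i$ and $r_j=\deg\psi_j\le\infty$, and we set
$$
\rho_0=\sum_{j=2}^{k-2}\binom{k-3}{j-1}r_j,\qquad \rho=r_1+\rho_0,\qquad \nu=\sum_{j=2}^{k-2}\binom{k-4}{j-2}r_j.
$$
Thus $\rho$ is the sum of $r_{|J|}$ over the sets $J$ that meet a given triple in a given nonempty proper subset. Likewise, $\nu$ is the sum over those that meet a given quadruple in a given pair.

Since $r_j=r_{k-j}$, the factorized weights with $\rho<\infty$ and $\nu\le2$ are easily listed. They are $W=V\prod_j|\phi(t_j)|^{-2}$, where $r=\deg\phi<\infty$ and $V$ is one of the following:
$$
\begin{array}{llll}
\text{(I)}& d\ge2,& V=1,& \rho=r;\\[3pt]
\text{(II)}& d\ge4,& V=\prod_{i<j}|1-\lambda t_it_j|^{-2},\quad \lambda\in\CC,& \rho=r+d-1;\\[3pt]
\text{(III)}& d=3,& V=\prod_{j=2}^4|\psi_2(t_1t_j)|^{-2},\quad r_2\in\{1,2\},& \rho=r+r_2;\\[3pt]
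\text{(IV)}& d=5,& V=\prod_{2\le i<j}|1-\lambda t_1t_it_j|^{-2},\quad\lambda\in\RR,& \rho=r+3.
\end{array}
$$
Here $0<|\lambda|<1$, and in (III) the polynomial $\psi_2$ has real coefficients.

For a factorized weight, $p\ne q$ and $g\in\CS_N$, define
\begin{equation}\label{eq:Pg}
\Psi_{pq}=\prod_{q\in J,\ p\notin J}\psi_J,\qquad
P_g=\Alt\big[t_1^Ng\,\Psi_{1k}\big]=\sum_{p<q}\pm\big(t_p^N\Psi_{pq}-t_q^N\Psi_{qp}\big)\,g(\hat t_{pq}),
\end{equation}
where $\hat t_{pq}$ is $t$ without $t_p$ and $t_q$. Note that $\Psi_{qp}=\overline{\Psi_{pq}}$. Alternating sums of this kind were used in \cite{DMR} for weights that factor over the roots $t_i/t_j$.

\begin{lem}\label{lem:orth}
Let $W$ be factorized and $W_0(x)=\prod_{\emptyset\ne J\subset\{2,\dots,d\}}|\psi_J|^{-2}$. Then
$$
\la F,P_g\ra=\int\tau F\,\bar g\,W_0,\qquad F\in\CA_N,\quad g\in\CS_N.
$$
\end{lem}

\begin{proof}
Since $W=W_0|\Psi_{1k}|^{-2}$, the left side is $\int(t_1^{-N}F)\,\Psi_{1k}^{-1}\,\bar gW_0$. Both $t_1^{-N}F-\tau F$ and $\Psi_{1k}^{-1}-1$ contain only monomials with $\alpha_1<\alpha_k$, whereas $\tau F$ and $\bar gW_0$ contain only monomials with $\alpha_1=\alpha_k$.
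\end{proof}

Thus $P_g\in\CV_N$ as soon as $P_g\in\CA_N$. To see when this happens, assume $\nu\le2$, so that $\rho_0<\infty$, and put $M=N-\rho_0$. Write $\Psi_{1k}=\phi(t_k)\overline{\phi(t_1)}\Psi^0$. Then
\begin{equation}\label{eq:Pij}
P_g=\sum_{i,j\ge0}\phi_i\bar\phi_j\Alt\big[t_1^{N-j}t_k^i\,g\,\Psi^0\big].
\end{equation}
Let $x^\beta$ be a monomial of $g$, let $t^\alpha$ be a monomial of $t_1^{N-j}t_k^ix^\beta\Psi^0$, and let $2\le p,q\le d$. The description of $\rho$ and $\nu$ above gives
\begin{equation}\label{eq:width}
\begin{gathered}
\alpha_1-\alpha_k\le N,\qquad \alpha_1-\alpha_q<N,\qquad \alpha_p-\alpha_k<N,\\
\alpha_p-\alpha_q\le\beta_p-\beta_q+\nu,\qquad \alpha_k-\alpha_1\le N+i+j-2M,\\
\alpha_k-\alpha_q\le N+i-M-\beta_q,\qquad \alpha_p-\alpha_1\le\beta_p+j-M.
\end{gathered}
\end{equation}

\begin{thm}\label{thm:exist}
Let $W$ be one of the weights {\rm(I)--(IV)}, and let $n\ge1$ and $N=n+d\ge\rho$. Then $\{P_g/\Delta:g\in\CS_N\}$ is the space of orthogonal polynomials of degree $n$, and $\mu_W$ admits a Gaussian rule of degree $2n-1$. Its nodes are the points $z(t)$, where $t\in T$ has distinct coordinates and
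\begin{equation}\label{eq:bethe}
t_p^N\Psi_{pq}(t)=t_q^N\Psi_{qp}(t),\qquad 1\le p<q\le k.
\end{equation}
In particular, if $\rho\le d+2$, then Gaussian rules exist for all $n\ge1$.
\end{thm}

\begin{proof}
Only $i,j\le M$ occur in \eqref{eq:Pij}, so $P_g\in\CA_N$ by \eqref{eq:width}. By Lemma \ref{lem:orth}, $g\mapsto P_g$ is an injective map into $\CV_N$, and hence a bijection. By \eqref{eq:Pg}, every solution of \eqref{eq:bethe} with $\Delta(t)\ne0$ gives a common zero of the polynomials $P_g/\Delta$.

To count the solutions, write $t_j=e^{i\theta_j}$ with $\sum\theta_j=0$ and define
$$
\Theta(\theta)=\theta-\frac1N\sum_J\Big(\mathbf 1_J-\frac{|J|}k(1,\dots,1)\Big)\arg\psi_J.
$$
Here $\mathbf 1_J$ is the indicator vector of $J$, and $\arg\psi_j$ is continuous on the closed disk and vanishes at $0$. The map $\Theta$ is a bounded continuous perturbation of the identity of the hyperplane $\sum\theta_j=0$, so it is surjective by Brouwer's theorem. It induces a surjection $\vartheta:T\to T$ that commutes with permutations, and
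$$
\big(\vartheta_p(t)/\vartheta_q(t)\big)^N=t_p^N\Psi_{pq}\big/\big(t_q^N\Psi_{qp}\big).
$$
There are $k(N-1)\cdots(N-d)$ points of $T$ whose coordinates are distinct and have equal $N$-th powers. They form $\binom{N-1}{d}=\dim\Pi_{n-1}$ orbits of $S_k$. Their preimages under $\vartheta$ solve \eqref{eq:bethe}, have distinct coordinates, and form at least as many orbits. Proposition \ref{prop:My} now applies. The last assertion follows because a Gaussian rule of degree $1$ always exists.
\end{proof}

Equations of the form \eqref{eq:bethe} are known as Bethe equations; they occur, for example, in the index formula of Teleman and Woodward \cite{TW}. A summation argument of the kind used there gives the coefficients of the rule for the family (I).

\begin{prop}
Let $W$ be of type {\rm(I)} and $N\ge r$, and let $B$ be the Blaschke product equal to $s^N\overline{\phi(s)}/\phi(s)$ on the unit circle. The coefficient of the Gaussian rule at the node $z(t)$ is
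$$
k!\,|\Delta(t)|^2W(t)\Big/\sum_{j=1}^k\prod_{i\ne j}|B'(t_i)|.
$$
\end{prop}

\begin{proof}
The denominator is the Jacobian of the covering $t\mapsto(B(t_j)/B(t_k))_{j\le d}$ of the $d$-torus. Let $f\in\Pi_{2n-1}$ and push $f|\Delta|^2W\,dt$ forward by this covering. The Fourier coefficients of the resulting density are
$$
\int_Tf|\Delta|^2\prod_jB(t_j)^{m_j}|\phi(t_j)|^{-2},\qquad m\in\ZZ^k,\quad \sum m_j=0.
$$
The function $B^{m_j}|\phi|^{-2}$ has only exponents $\ge N$ if $m_j>0$, and only exponents $\le-N$ if $m_j<0$. Since $f|\Delta|^2$ has width at most $2N-1$, the coefficients with $m\ne0$ vanish. So the density is the constant $\int f\,d\mu_W$, and we evaluate it at $(1,\dots,1)$.
\end{proof}

For the same family, the bound $\rho\le d+2$ cannot be improved.

\begin{prop}\label{prop:sharp}
If $W$ is of type {\rm(I)} and $r\ge d+3$, then the orthogonal polynomials of degree $n=r-d-1$ have no common zero in $\CC^d$.
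\end{prop}

\begin{proof}
Here $N=r-1$. Let $\phi^*(s)=s^r\overline{\phi(1/\bar s)}$ and $\kappa=|\phi_r|^2<1$, and put
$$
\omega=s^{-1}\phi^*\wedge\phi+\gamma\,\phi^*\wedge\phi+\bar\gamma\,s^{-1}\phi^*\wedge s^{-1}\phi+\kappa\,\phi^*\wedge s^{-1}\phi,\qquad
\gamma=\frac{\phi_r(\bar\phi_{r-1}-\bar\phi_r\phi_1)}{1-\kappa}.
$$
By Rouch\'e's theorem, $\phi-\phi_r\phi^*=(1-\kappa)+\dots+(\phi_{r-1}-\phi_r\bar\phi_1)s^{r-1}$ has no zeros in the closed disk. Hence $|\gamma|^2<\kappa$.

For $g\in\CS_N$, let $R_g$ be the image of $\omega$ under $f_1\wedge f_2\mapsto\Alt[f_1(t_1)gf_2(t_k)]$. Since $t_k^{-1}=t_1X$, it is a combination of functions \eqref{eq:Pg} of levels $N$, $N+1$ and $N+2$, and so it is orthogonal to $\CA_{N-1}$. The coefficients of $s^r\wedge s^{-1}$, $s^r\wedge1$ and $s^{r-1}\wedge s^{-1}$ in $\omega$ vanish by the choice of $\gamma$ and $\kappa$. No other term can produce a width greater than $N$. Thus $R_g\in\CV_N$.

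Suppose that $z$ is a common zero. Write $z=z(t)$ with $t\in\CC^k$ and $\prod t_j=1$, and let $\chi(s)=\prod(s-t_j)$ and $\CR=\CC[s]/(\chi)$. The polynomial $\det[f_i(t_j)]/\Delta$ is, up to sign, the determinant of the classes of $f_1,\dots,f_k$ in the monomial basis of $\CR$. Since $N-1\ge k$, the powers $s,\dots,s^{N-1}$ span $\CR$. The vanishing of all $R_g/\Delta$ at $z$ therefore means that $\omega=0$ in $\bigwedge^2\CR$.

Let $U\subset\CR$ be the span of $\phi$ and $\phi^*$. These polynomials are coprime, so $U$ generates the unit ideal. As $\kappa\ne|\gamma|^2$, we can write $\omega=v_1\wedge v_2+v_3\wedge v_4$ with $v_1,\dots,v_4$ spanning $U+s^{-1}U$. Hence $\omega=0$ forces $\dim(U+s^{-1}U)\le2$. If $\dim U=2$, then $U$ is an ideal, so $U=\CR$, contrary to $k\ge3$. Thus $\phi=bv$ and $\phi^*=b'v$ with $b,b'\in\CC$ and a unit $v$, and $\omega=bb'(1-\kappa)s^{-1}v\wedge v$. It follows that $bb'=0$, that is, $\chi$ divides $\phi$ or $\phi^*$. This contradicts $\prod t_j=1$.
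\end{proof}

\section{Characteristic polynomials of near Toeplitz matrices}

Let $n\ge2$ and $b_1,\dots,b_r\in\CC$ with $r\le N-1$. Put $z_0=z_k=1$, and $z_j=0$ for $j<0$ and $j>k$. Let $A_n(z)$ be obtained from the $n\times(N-1)$ Toeplitz matrix $(z_{j-i+1})$ by adding $b_j$ to the entry $(1,j)$ and $\bar b_j$ to the entry $(n,N-j)$, for $1\le j\le r$. Define
$$
\phi(s)=1-\sum_{j=1}^r\bar b_j(-s)^j,\qquad \tilde\phi(s)=s^N\overline{\phi(1/\bar s)},\qquad \chi(s)=\sum_{j=0}^k(-1)^jz_js^{k-j}=\prod_j(s-t_j).
$$

\begin{prop}\label{prop:minors}
A point $z\in\CC^d$ is a common zero of the maximal minors of $A_n(z)$ if and only if $\chi$ divides a nonzero linear combination of $\phi$ and $\tilde\phi$. If $\phi$ has no zeros in the closed unit disk, then the minors are a basis of the orthogonal polynomials of degree $n$ for $W=\prod|\phi(t_j)|^{-2}$.
\end{prop}

\begin{proof}
Use the basis $(-1)^js^{N-j}$, $0\le j\le N$, of the polynomials of degree at most $N$. For $1\le i\le n$, the polynomial $(-1)^{i-1}s^{n-i}\chi$ has coordinates $z_{j-i+1}$. The polynomials $\tilde\phi$ and $(-1)^N\phi$ have coordinates $(1,-b_1,-b_2,\dots,0)$ and $(0,\dots,-\bar b_2,-\bar b_1,1)$. Subtracting these two rows from the rows $i=1$ and $i=n$ clears the columns $0$ and $N$ and leaves $A_n(z)$. This proves the first assertion.

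It also shows that each minor is, up to sign, the determinant of the coordinates of $s^{n-1}\chi,\dots,\chi,f_1,\dots,f_k$, where $f_1=\tilde\phi$, $f_k=\phi$, and $f_2,\dots,f_d$ are the monomials of the deleted columns. This determinant is $\pm\det[f_i(t_j)]/\Delta=\pm P_g/\Delta$ with $g=\det[f_i(t_j)]_{2\le i,j\le d}$. Now apply Theorem \ref{thm:exist}.
\end{proof}

We return to the matrices \eqref{eq:Aac}, with $A_1^{a,c}=[z\ \ \bar z]$, and denote their maximal minors by $Q^n_0,\dots,Q^n_n$. When we speak of common zeros, $z$ and $\bar z$ are treated as independent variables $z_1$ and $z_2$.

\begin{thm}\label{thm:Xu}
Let $a,c\in\CC$, $c\ne0$, and $\ve=a/c-1$.
\begin{enumerate}
\item The polynomials $Q^n_j$ are orthogonal polynomials of a positive definite linear functional if and only if $|a-c|<|c|$. In that case they are orthogonal with respect to the image of
$$
|\Delta(t)|^2\prod_{j=1}^3|1+\ve t_j^3|^{-2}\,dt
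$$
under $z=|c|\zeta(t_1+t_2+t_3)$, where $\zeta^3=c/|c|$. This measure admits Gaussian rules of degree $2n-1$ for all $n\ge1$.
\item The common zeros of $Q^n_0,\dots,Q^n_n$ are all real for every $n$ if and only if $|a-c|\le|c|$.
\item They are all real and simple for every $n$ if and only if $|a-c|\le|c|$ and $\ve$ is not a root of unity.
\end{enumerate}
\end{thm}

\begin{proof}
Multiplying the entry $(i,j)$ by $|c|^{-1}\zeta^{2(j-i)-1}$ rescales the minors and replaces $(a,c,z)$ by $(a/c,1,z/(|c|\zeta))$. So we may assume $c=1$. For $n\ge2$, Proposition \ref{prop:minors} applies with $\phi=1+\ve s^3$ and $\tilde\phi=s^{L}(s^3+\bar\ve)$, where $L=n-1$.

Let $|\ve|<1$. The measure is invariant under rotation by $2\pi/3$, so $z$ and $\bar z$ are orthogonal to $1$. Orthogonality for $n\ge2$ follows from Proposition \ref{prop:minors}. Theorem \ref{thm:exist} gives the rules and $\binom{n+1}2$ distinct real common zeros, which must be all the zeros.

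Conversely, let the minors be orthogonal with respect to $\CL$, with $\CL1=1$. Among them are $z^2-a\bar z$, $z\bar z-|a|^2$, $\bar z^2-\bar az$ and $z^2\bar z-\bar z^2-az$. Hence $\CL|z|^2=|a|^2$, $\CL\bar z^3=\bar a|a|^2$ and $\CL|z|^4=(a+\bar a)|a|^2$. Therefore
$$
\CL|z^2-a\bar z|^2=\CL\big(\bar z^2(z^2-a\bar z)\big)=|a|^2(1-|\ve|^2),
$$
which completes the proof of (1).

Let $|\ve|=1$, so that $\tilde\phi=\bar\ve s^L\phi$. The common zeros correspond to the triples with product $1$ that consist of $j\le2$ distinct roots of $\phi$ and $3-j$ distinct numbers with equal $L$-th powers. All these triples lie in $T$, so the zeros are real. For $j=0,1,2$ there are $(L-1)(L-2)/2$, $3(L-1)$ and $3$ choices, which makes $\binom{n+1}2$ in total. If $\ve$ is not a root of unity, a triple of type $j$ contains exactly $j$ roots of $\phi$, so different choices give different zeros. If $\ve$ is a root of unity, take a root $\xi$ of $\phi$ and $L\ge5$ with $\xi^L=1$. There are three distinct $L$-th roots of unity with product $1$, one of which is $\xi$. This triple is counted twice, so not all zeros are simple.

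Let $|\ve|>1$, and let $\xi_1\ne\xi_2$ be roots of $\phi$; they lie inside the unit disk. With $t_3=1/(t_1t_2)$, consider the equations
$$
\phi(t_i)=\phi(t_3)\,\frac{t_i^3+\bar\ve}{t_3^3+\bar\ve}\Big(\frac{t_i}{t_3}\Big)^L,\qquad i=1,2.
$$
As $L\to\infty$, the right sides tend to $0$ uniformly near $(\xi_1,\xi_2)$, which is a simple zero of the left sides. So for large $L$ there is a solution near that point, and it gives a common zero. The triple has two points inside the unit disk and one outside. It is therefore not invariant under $s\mapsto1/\bar s$, and the zero is not real.
\end{proof}

For $c=1$, the density of the measure in (1) with respect to area on the deltoid is a constant multiple of
$$
\frac{\sqrt{27-18|z|^2+8\operatorname{Re}z^3-|z|^4}}{|1+\ve p+\ve^2\bar p+\ve^3|^2},\qquad p=z^3-3|z|^2+3.
$$
For real $a$ the range is $0<a<2$. This accounts for the clustering of the zeros at $a=2$ and the nonreal zeros at $a=5/2$ observed in \cite{X}. The bound $|a-c|\le|c|/2$ was suggested there to be sharp, on the basis of banded Gram matrices. By Lemma \ref{lem:orth}, however, the Gram matrices for $n\ge2$ are, up to signs and scaling, Toeplitz matrices with symbol $|1+\ve s^3|^{-2}$, and these are not banded.

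The following statement on Toeplitz matrices is \cite[Conjecture 10]{AS}, in the form given in \cite[Conjecture 3.2]{X}. It is not needed later.

\begin{prop}
Let $A=(c_{j-i})$ be an $n\times(n+d-1)$ Toeplitz matrix that is centrohermitian, that is, $c_{d-1-l}=\bar c_l$ for all $l$. Then all common zeros of its generalized characteristic polynomials are real.
\end{prop}

\begin{proof}
Let $z$ be a common zero. On the unit circle put $f=\sum c_ls^l+\sum_{l=1}^dz_ls^{l-1}$ and
$$
h=f-s^{d-1}\bar f=\sum_{l=1}^d(z_l-\bar z_{k-l})s^{l-1}.
$$
A left null vector of $A(z)$ gives a nonzero $p=\sum_{i=1}^np_is^i$ such that $pf$ is orthogonal to $s,\dots,s^{n+d-1}$, and hence to $ph$. Since $2\operatorname{Re}(f\bar h)=|h|^2$, we get $\int|ph|^2=0$. Thus $h=0$.
\end{proof}

\section{Weights that admit Gaussian cubature rules}

In Lemma \ref{lem:limit} and the three propositions that follow it, $W$ is a weight that is Gaussian at all large levels. We show in turn that $W$ is factorized, that $\nu\le2$, and that $\phi$ is a polynomial. The first two facts come from letting $N\to\infty$ in \eqref{eq:nec}.

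Let $K,K'$ be disjoint nonempty subsets of $\{1,\dots,k\}$, let $y_1,y_2,\dots$ be the variables indexed by neither, and put $u=1/t_K$. Let $\CH^0$ be the space of trigonometric polynomials that are alternating in the variables of $K$ and in those of $K'$, and whose exponents satisfy $\alpha_i\le\alpha_j$ for $i\in K$, $j\in K'$. Let $\CH$ be its closure in $L^2(T,W)$. It is invariant under multiplication by $u\ell$ for $\ell\in\Pi_1$. Let $E(f,g)$ be the inner product of the projections of $f$ and $g$ on $\CH\ominus u\CH$.

\begin{lem}\label{lem:limit}
For $f,g\in\CH$ and $\ell,\ell'\in\Pi_1$,
\begin{equation}\label{eq:limit}
E(u\ell f,u\ell'g)=E(u\bar\ell'f,u\bar\ell g).
\end{equation}
\end{lem}

\begin{proof}
We may assume $f,g\in\CH^0$. Put $e_N=u^{-N}\prod_iy_i^{\lfloor iN/k\rfloor}$ and $\iota f=\Alt(e_Nf)$. For large $N$ we have $\iota f\in\CA_N$, $\iota(uf)\in\CA_{N-1}$ and $\iota(u\ell f)=\ell\,\iota(uf)$. By \eqref{eq:nec}, it suffices to prove that $\la\pi\iota f,\pi\iota g\ra\to C_0E(f,g)$, where $C_0=|K|!\,|K'|!/(d-1)!$.

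The functions $F_N=(\pi\iota f)/e_N$ are bounded in $L^2$; let $F$ be a weak limit point. By the Riemann--Lebesgue lemma, $(\iota f)/e_N\to C_0f$ weakly. Since $\CA_{N-1}/e_N\subset u\CH$, it follows that $F\in C_0f+u\CH$. For $h\in\CH^0$ and large $N$ we have $\int F_N\overline{uh}\,W=\la\pi\iota f,\iota(uh)\ra=0$, so $F\perp u\CH$. Thus $F$ is the projection of $C_0f$ on $\CH\ominus u\CH$, and $\la\pi\iota f,\pi\iota g\ra=\int F_N\bar gW\to C_0E(f,g)$.
\end{proof}

\begin{prop}\label{prop:fact}
The weight $W$ is factorized.
\end{prop}

\begin{proof}
Take $K=\{1\}$ and $K'=\{2,\dots,k\}$. Then $\CH$ is the alternating part of the Hardy space of the polydisk in $t_2,\dots,t_k$, with an equivalent norm. Let $\Delta'$ be the Vandermonde product and $s_j$ the elementary symmetric functions of these variables. Let $S_j$ be multiplication by $s_j$ on $\CH$, with $S_0=I$. Then $u=s_d$ and $uz_j=s_{j-1}+us_j$, so \eqref{eq:limit} gives
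$$
S_{i-1}^*(I-S_dS_d^*)S_{j-1}=S_{d-j}^*(I-S_dS_d^*)S_{d-i},\qquad1\le i,j\le d.
$$
From $\bar s_js_d=s_{d-j}$ we get $S_j^*S_d=S_{d-j}$ and $S_{d-j}^*S_{d-i}=S_i^*S_j$. Hence
$$
S_i^*S_j=S_{i-1}^*S_{j-1}+S_jS_i^*-S_{k-i}S_{k-j}^*.
$$
By induction, each $S_i^*S_j$ is a linear combination of the products $S_pS_q^*$, $0\le p,q\le d$, with coefficients that do not depend on $W$.

We now argue as in the proof of the uniqueness of a Fock representation. Let $F\in\CH$ represent the functional $f\mapsto(f/\Delta')(0)$. Then $F\ne0$ and $S_j^*F=0$ for $j\ge1$. By induction on the degree of a polynomial $P$, we have $S_i^*P(S)F=P_i(S)F$ with a polynomial $P_i$ that does not depend on $W$. Also, $P(S)F-P(0)F$ is orthogonal to $F$. Consequently the numbers
$$
\int P(s)\overline{Q(s)}\,|F|^2W\Big/\int|F|^2W
$$
do not depend on $W$. The weight $1$ is Gaussian at all levels, and for it $F$ is a multiple of $\Delta'$. The products $P(s)\overline{Q(s)}$ span the symmetric trigonometric polynomials in $t_2,\dots,t_k$. After rescaling $F$, we conclude that $|F|^2W=|\Delta'|^2$ almost everywhere.

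The closed span of the functions $P(s)F$ is invariant under all $S_j^*$. If $f\in\CH$ is orthogonal to it, then $\int P(s)\overline{Q(s)}f\bar FW=0$ for all $P,Q$, and so $f=0$. Thus multiplication by the holomorphic function $G=F/\Delta'$ is a bounded invertible operator on $\CH$. Evaluation at a point of the polydisk where $\Delta'\ne0$ is an eigenvector of its adjoint. Hence $|G|$ is bounded above and away from zero. So $\log|G|$ is a bounded pluriharmonic function with boundary values $-\frac12\log W$.

It follows that $t^\alpha$ occurs in the Fourier series of $\log W$ only if $\alpha_1$ is the largest or the smallest entry of $\alpha$. By symmetry the same holds for every entry, so $\alpha$ takes at most two values. Therefore $\log W=\mathrm{const}+\sum_J\sum_{m\ge1}c_{|J|,m}t_J^m$, with rapidly decreasing coefficients that satisfy $c_{k-j,m}=\bar c_{j,m}$. Take $\psi_j(s)=\exp(-\sum_mc_{j,m}s^m)$.
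\end{proof}

\begin{prop}\label{prop:nu}
The weight $W$ satisfies $\nu\le2$.
\end{prop}

\begin{proof}
There is nothing to prove for $k=3$. Otherwise take $K=\{1,2\}$ and $K'=\{3,4\}$.

First let $k=4$. We use only \eqref{eq:limit} and the factorization of $W$. Put $v=|\psi_2|^{-2}$; since $\psi_2$ has real coefficients, $v(\bar s)=v(s)$. We have
$$
W=|G|^{-2}v(t_1t_3)v(t_1t_4),\qquad G=\psi_3(1/t_1)\psi_3(1/t_2)\psi_1(t_3)\psi_1(t_4)\psi_2(u).
$$
Multiplication by $G^{\pm1}$ preserves $\CH$ and $u\CH$. So \eqref{eq:limit} also holds with $v(t_1t_3)v(t_1t_4)$ in place of $W$, and we make this replacement.

Put $\xi=1/t_1+1/t_2$ and $\eta=t_3+t_4$. Then $\CH^0=(1/t_1-1/t_2)(t_3-t_4)\,\CC[\xi,\eta,u]$ and
$$
uz_1=\xi+u\eta,\qquad uz_2=1+\xi\eta+u^2,\qquad uz_3=\eta+u\xi.
$$
Let $\CH_m$, $m\ge2$, consist of the elements that are homogeneous of degree $m$ in $1/t_1,1/t_2,t_3,t_4$. These spaces are mutually orthogonal, also with respect to $E$. Apply \eqref{eq:limit} with $(\ell,\ell')=(z_1,z_1)$, $(z_2,z_1)$ and $(z_2,z_3)$. For $f,h\in\CH_m$ and $g\in\CH_{m-1}$ we obtain
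$$
E(\xi f,\xi h)=E(\eta f,\eta h),\qquad E(f,\xi g)=E(\eta f,\eta\xi g),\qquad E(f,\eta g)=E(\xi f,\xi\eta g).
$$
If $m\ge3$, then $\CH_m\subset\xi\CH_{m-1}+\eta\CH_{m-1}+u\CH$, so multiplication by $\xi$ and by $\eta$ preserves $E$ on $\CH_m$. Writing $E[f]=E(f,f)$, we get
\begin{equation}\label{eq:par}
E[(\eta+\xi)f]+E[(\eta-\xi)f]=4E[f],\qquad f\in\CH_m,\quad m\ge3.
\end{equation}

Put $t_{1,2}=e^{-i\theta_0\pm i(\theta_1+\theta_2)}$ and $t_{3,4}=e^{i\theta_0\pm i(\theta_1-\theta_2)}$. The weight becomes $v(e^{2i\theta_1})v(e^{2i\theta_2})$, and
$$
u=e^{2i\theta_0},\qquad\eta+\xi=4e^{i\theta_0}\cos\theta_1\cos\theta_2,\qquad\eta-\xi=4e^{i\theta_0}\sin\theta_1\sin\theta_2.
$$
Let $U_m^+$ and $U_m^-$ be the spans of $\cos j\theta$ and of $\sin j\theta$, $j=m,m-2,\dots\ge0$, with the norm $\|\cdot\|_v$ of $L^2(v(e^{2i\theta}))$. Then $\CH_m=e^{im\theta_0}(\bigwedge^2U_m^+\oplus\bigwedge^2U_m^-)$. Put $p_m^+=2\cos m\theta$ and $p_m^-=2\sin m\theta$, and let $h_m^\pm$ be the squared distance from $p_m^\pm$ to $U_{m-2}^\pm$. For $0\ne g\in U_{m-2}^\pm$ and $f=e^{im\theta_0}p_m^\pm\wedge g$ we have $E[f]=2h_m^\pm\|g\|_v^2$. Thus \eqref{eq:par} reads
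$$
h_{m+1}^\pm\|g\cos\theta\|_v^2+h_{m+1}^\mp\|g\sin\theta\|_v^2=h_m^\pm\|g\|_v^2.
$$
Hence both $h_m^+$ and $h_m^-$ lie between $h_{m+1}^+$ and $h_{m+1}^-$ when $m\ge3$.

Let $\Phi_m$ be the monic orthogonal polynomials of $v$ on the unit circle. The distances above are attained by $s\Phi_{m-1}\pm\Phi_{m-1}^*$ with $s=e^{2i\theta}$, so $h_m^\pm=2\|\Phi_{m-1}\|_v^2(1\mp\Phi_m(0))$. It follows that $|\Phi_m(0)|$ is nondecreasing for $m\ge3$. Since $\log v$ is integrable, $\Phi_m(0)\to0$ by Szeg\H{o}'s theorem. So $\Phi_m(0)=0$ for $m\ge3$, which means that $v$ is a constant multiple of $|\Phi_2^*|^{-2}$; see \cite[Chapters 1 and 2]{Si}. Hence $\psi_2=\Phi_2^*$ has degree at most $2$.

Now let $k>4$. The spaces $\CH$ and $u\CH$ are invariant under multiplication by $y_i^{\pm1}$. So they are direct integrals over $y$ of the corresponding spaces on the fibers $t_1t_2t_3t_4=1/\prod y_i$. We may multiply $f$ in \eqref{eq:limit} by any trigonometric polynomial in $y$, so \eqref{eq:limit} holds on almost every fiber. On a fiber, $\Pi_1$ restricts to the span of $1$ and the elementary symmetric functions of $t_1,\dots,t_4$. After a common rotation of these four variables, $W$ restricts to a factorized weight. The case $k=4$ now shows that
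\begin{equation}\label{eq:fiber}
\prod_{J\subset\{5,\dots,k\}}\psi_{|J|+2}(s\,t_J)
\end{equation}
is a polynomial in $s$ of degree at most $2$. This holds for almost all $y$ on the torus, and hence for all $y$ in the closed polydisk. Setting $0,1,2,\dots$ of the $y_i$ equal to $1$ and the others equal to $0$, we see successively that $\psi_2,\psi_3,\dots,\psi_{k-2}$ are rational. For generic $y$, different factors of \eqref{eq:fiber} have disjoint sets of zeros and poles. So all factors are polynomials, and the sum $\nu$ of their degrees is at most $2$.
\end{proof}

The function $\phi$ is not restricted by these limits. It has to be recovered from terms that tend to zero with $N$.

\begin{prop}\label{prop:poly}
The function $\phi$ is a polynomial.
\end{prop}

\begin{proof}
Suppose that it is not. For $m=2,3,\dots$, choose $M$ so that $i=M+2$ maximizes $i^m|\phi_i|$, and let $N=M+\rho_0$. Then $M\to\infty$. All estimates below refer to $m\to\infty$, with constants independent of $m$. Put
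$$
\sigma=|\phi_{M+2}|>0,\qquad\kappa=|\phi_{M+1}|,\qquad\delta=\sum_{i\ge M+2}|\phi_i|.
$$
Since $|\phi_i|\le\sigma((M+2)/i)^m$ and the $\phi_i$ decrease rapidly,
\begin{equation}\label{eq:tails}
\sup_{i\ge M+2}|\phi_i|=\sigma,\qquad\sup_{i\ge5M/4}|\phi_i|=o(\sigma),\qquad\delta^2=O(M^2\sigma^2)=o(\sigma).
\end{equation}
We shall evaluate in two ways the form
$$
D(g,h)=\la P_{Xg},P_{Xh}\ra-\la P_g,P_h\ra,\qquad g,h\in\CS_{N-1},
$$
where all functions \eqref{eq:Pg} are taken at level $N$. Let $g^\circ=\det[t_p^{\,l}]_{2\le p\le d,\,1\le l<d}$.

\smallskip\noindent\emph{Step 1. We show that}
\begin{equation}\label{eq:step1}
|D(g,h)|\le C\big(|D(g^\circ,g^\circ)|+\delta^2\big)\|g\|\|h\|.
\end{equation}
For $g\in\CS_N$, let $R_g$ be the projection of $P_g$ on $\CA_N$ and put $\Gamma g=\tau R_g$. By Lemma \ref{lem:orth}, $R_g\in\CV_N$ and $H(f,\Gamma g)=\int f\bar gW_0$. Hence $H(Xf,\Gamma Xg)=H(f,\Gamma g)$ for $f,g\in\CS_{N-1}$. By Lemma \ref{lem:nec}, the $H$-projection of $\Gamma Xg$ on $X\CS_{N-1}$ is therefore $X$ times the $H$-projection of $\Gamma g$ on $\CS_{N-1}$. Denote the components of $\Gamma Xg$ and $\Gamma g$ that are $H$-orthogonal to these two spaces by $g''$ and $g'$, respectively. Using Lemma \ref{lem:nec} again,
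\begin{equation}\label{eq:RR}
\la R_{Xg},R_{Xh}\ra-\la R_g,R_h\ra=H(g'',h'')-H(g',h').
\end{equation}

Let $\tilde P_g$ be the sum of the terms of \eqref{eq:Pij} for which either $i,j\le M$, or $\max(i,j)=M+1$ and $\min(i,j)<M/2$. By \eqref{eq:width}, $\tilde P_g\in\CA_N$. The omitted terms have total norm at most $\eta\|g\|$, where $\eta=O(\delta)+o(1)\kappa$. So $P_g-R_g$ and $\Gamma g-\tau\tilde P_g$ have norm $O(\eta)\|g\|$, and $D(g,h)$ differs from \eqref{eq:RR} by $O(\eta^2)\|g\|\|h\|$.

Suppose that $g$ lies in $\CS_{N-1}$ or in $X\CS_{N-1}$, so that $\beta_p-\beta_q\le N-3$ in \eqref{eq:width}. In the terms with $i,j\le M$, width $N$ then occurs only through $|\alpha_1-\alpha_k|=N$. It comes from $i=j=0$ with the constant term of $\Psi^0$, which gives $t_1^Ng$, and from $i=j=M$ with the leading monomial $t_k^{2\rho_0}X^{\rho_0}$ of $\Psi^0$, which gives $t_k^Ng$. These terms thus contribute a multiple of $g$ to $\tau\tilde P_g$. The other terms contribute $O(\kappa)\|g\|$. By \eqref{eq:equiv} and \eqref{eq:RR},
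\begin{equation}\label{eq:Dupper}
|D(g,h)|\le C(\kappa^2+\delta^2)\|g\|\|h\|.
\end{equation}

For $Xg^\circ$ we have $2\le\beta_p\le d$, so the other terms have width less than $N$. Hence $\dist(\Gamma Xg^\circ,X\CS_{N-1})=O(\eta)$. For $g^\circ$, the other terms reach width $N$ only through $\alpha_k-\alpha_q=N$. This requires $i=M+1$, $\beta_q=1$, and the leading term of each factor $\psi_J$ of $\Psi^0$ with $q\notin J$. Let $c_0\ne0$ be the product of these leading coefficients. Since $\alpha_p-\alpha_q\le d$, such a monomial contributes outside $\CS_{N-1}$ only if $\alpha_1-\alpha_q=N-1$. This in turn requires $j=0$ and the constant term of each remaining factor. So the part of $\tau\tilde P_{g^\circ}$ outside $\CS_{N-1}$ comes from $\pm c_0\phi_{M+1}$ times the single alternant with exponents
$$
N+1,\quad N,\quad \nu+d-1,\dots,\nu+2,\quad 1.
$$
Hence $\kappa\le C(\dist(\Gamma g^\circ,\CS_{N-1})+\eta)$. Now \eqref{eq:RR} gives $\kappa^2\le C(|D(g^\circ,g^\circ)|+\eta^2)$. Absorbing the term $o(1)\kappa^2$ and using \eqref{eq:Dupper}, we obtain \eqref{eq:step1}.

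\smallskip\noindent\emph{Step 2. We compute $D$.} Let $g,h$ both lie in $\CS_{N-1}$ or both in $X\CS_{N-1}$. By \eqref{eq:Pg}, $\la P_g,P_h\ra$ is a signed sum, over $p\ne q$, of the integrals
$$
I_{pq}=\int t_p^Nt_1^{-N}g(\hat t_{pq})\,\overline{h(x)}\ \Psi_{pq}\Psi_{k1}W.
$$
The integrals $I_{1k}$ and $I_{k1}$ depend only on the product $g\bar h$, so they cancel in $D$. Let $2\le p,q\le d$.

The product $\Psi_{pk}\Psi_{k1}W$ has no factor with $k\in J$ and $p\notin J$. So all monomials in the integrand of $I_{pk}$ have $\alpha_p>\alpha_k$, and $I_{pk}=0$. In the same way $\alpha_1>\alpha_q$ in the integrand of $I_{1q}$, and $I_{1q}=0$.

For $I_{pq}$ consider the linear form $\alpha_p-\alpha_q+\alpha_k-\alpha_1$. On the monomials of $t_p^Nt_1^{-N}g\bar h$ it is at least $2N-2(N-3)=6$. Among the factors that remain in $\Psi_{pq}\Psi_{k1}W$, it is negative only on the $\psi_J$ with $1,q\in J$ and $p,k\notin J$. These occur to the first power and contribute at least $-2\nu\ge-4$. Hence $I_{pq}=0$.

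The terms $I_{p1}$ all give the same contribution, and the terms $I_{kq}$ give the adjoint form. To compute $I_{21}$, put $y=(t_3,\dots,t_d)$ and $Y=t_3\cdots t_d$; for $d=2$ there are no such variables and $Y=1$. Define
$$
\Phi_y(s)=\prod_{J\subset\{3,\dots,d\}}\psi_{|J|+1}(s\,t_J)=\phi(s)\big(1+\dots+c_0Y^\nu s^{\rho_0}\big).
$$
Then $W=W_1(y)|\Phi_y(t_1)\Phi_y(t_2)\Phi_y(t_k)|^{-2}$ with $W_1>0$, and
$$
I_{21}=\pm\int t_1^{-N}\frac{\Phi_y(t_1)}{\overline{\Phi_y(t_1)}}\cdot\frac{t_2^N\overline{h(t_2,y)}}{\Phi_y(t_2)}\cdot\frac{g(t_k,y)}{\Phi_y(t_k)}\,W_1
=\pm\sum_{l\ge1}\int\gamma_{N+l}\,h_l\,g_l\,Y^{-l}W_1\,dy.
$$
Here $\gamma_l(y)$, $h_l(y)$ and $g_l(y)$ are the coefficients of $s^l$ in $\Phi_y/\overline{\Phi_y}$, $s^N\overline{h(s,y)}/\Phi_y$ and $g(s,y)/\Phi_y$. Multiplying $g$ and $h$ by $X=sY$ replaces $g_lh_l$ by $g_{l-1}h_{l+1}$. For $g,h\in\CS_{N-1}$ we have $g_0=h_1=0$. Therefore $D(g,h)=D_1(g,h)+\overline{D_1(h,g)}$, where
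\begin{equation}\label{eq:D1}
D_1(g,h)=\pm(d-1)\sum_{l\ge2}\int\gamma_{N+l}\,(g_{l-1}h_{l+1}-g_lh_l)\,Y^{-l}W_1\,dy.
\end{equation}

The function $\Phi_y/\overline{\Phi_y}$ is $s^{\rho_0}\phi(s)$ times a series in nonpositive powers of $s$ that converges absolutely, uniformly in $y$. Hence $|\gamma_{N+l}|\le C\sup_{i\ge M+l}|\phi_i|$. By \eqref{eq:tails}, uniformly in $y$ and $l$,
\begin{equation}\label{eq:gamma}
\gamma_{N+l}=O(\sigma)\quad(l\ge2),\qquad\gamma_{N+l}=o(\sigma)\quad(l\ge N/3).
\end{equation}
For $h=g^\circ$ we have $h_l=0$ when $l\le N-d$, so $D(g^\circ,g^\circ)=o(\sigma)$. Then \eqref{eq:step1} and \eqref{eq:tails} give
\begin{equation}\label{eq:small}
|D(g,h)|\le o(\sigma)\|g\|\|h\|,\qquad g,h\in\CS_{N-1}.
\end{equation}

\smallskip\noindent\emph{Step 3. We derive a contradiction.} Fix $j\ge2$ and a symmetric trigonometric polynomial $f(y)$. Let $\Delta'$ be the Vandermonde product of $y$, let $L=\lfloor N/2\rfloor$, and let $\tilde\Phi_y$ be the Taylor polynomial of $\Phi_y$ of degree $\lfloor N/4\rfloor$. Put
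$$
\tilde g(s,y)=s^{j-1}\tilde\Phi_y(s)\,Y^{L+j}\Delta'f,\qquad\tilde h(s,y)=s^{N-j-1}\overline{\tilde\Phi_y(s)}\,Y^L\Delta'.
$$
Let $g$ be $\tilde g$ minus the $d-2$ functions obtained from it by exchanging $s$ with one of the variables $y$, and define $h$ likewise. For large $N$, both $g$ and $h$ lie in $\CS_{N-1}$, and the sums of the absolute values of their coefficients are bounded.

All exponents of $h$ are at least $N/2-O(1)$, so $D_1(h,g)=o(\sigma)$ by \eqref{eq:gamma}. In $g-\tilde g$ and $h-\tilde h$ the exponents of $s$ are $N/2+O(1)$, so these parts contribute $o(\sigma)$ to \eqref{eq:D1}. Replacing $\tilde\Phi_y$ by $\Phi_y$ changes the rest by $o(\sigma)$. After that, only $g_{j-1}$ and $h_{j+1}$ are nonzero. Thus \eqref{eq:small} yields
\begin{equation}\label{eq:weak}
\int\gamma_{N+j}\,f\,|\Delta'|^2W_1\,dy=o(\sigma)\qquad\text{for each fixed $j\ge2$ and $f$.}
\end{equation}

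Write $\Phi_y(s)=\sum b_l(y)s^l$. Then $b_{N+2}=\sum_{l\ge0}\bar b_l\gamma_{N+2+l}$. By \eqref{eq:weak}, \eqref{eq:gamma} and dominated convergence, $\int b_{N+2}f|\Delta'|^2W_1\,dy=o(\sigma)$ for each $f$. But $b_{N+2}$ lies in the fixed finite dimensional space of symmetric polynomials of degree at most $\nu$ in each variable. So all its coefficients are $o(\sigma)$. Its coefficient of $Y^\nu$ is $c_0\phi_{M+2}$, which has modulus $|c_0|\sigma$. This is a contradiction.
\end{proof}

Propositions \ref{prop:fact}, \ref{prop:nu} and \ref{prop:poly}, together with Theorem \ref{thm:exist}, prove the main result.

\begin{thm}\label{thm:main}
Let $d\ge2$ and let $W$ be a strictly positive symmetric $C^\infty$ function on $T$. Then $\mu_W$ admits a Gaussian cubature rule of degree $2n-1$ for all sufficiently large $n$ if and only if $W$ is a constant multiple of one of the weights {\rm(I)--(IV)}. In that case the rule exists for every $n\ge\max(1,\rho-d)$.
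\end{thm}

\begin{cor}
Let $d=2$ and let $W$ be as above. The measure $\mu_W$ on the deltoid admits Gaussian cubature rules of degree $2n-1$ for all $n\ge1$ if and only if $W$ is a constant multiple of $|\phi(t_1)\phi(t_2)\phi(t_3)|^{-2}$, where $\phi$ is a polynomial of degree at most $4$ without zeros in the closed unit disk.
\end{cor}

\begin{proof}
Only type (I) occurs for $d=2$. Apply Theorem \ref{thm:main}, Theorem \ref{thm:exist} and Proposition \ref{prop:sharp}.
\end{proof}

Two questions are left open. For type (I), in every dimension, rules of all degrees exist exactly when $\rho\le d+2$. For the types (II)--(IV) we have proved only that this condition is sufficient; if it fails, the finitely many values $2\le n<\rho-d$ are undecided. We also do not know how far the smoothness and strict positivity of $W$ in Theorem \ref{thm:main} can be relaxed.

\end{document}
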